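\documentclass[leqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dev{\operatorname{dev}}
\newcommand\avg{\operatorname{avg}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\title[Brill--Noether bounds in all ranks]{Brill--Noether bounds in all ranks for curves of given gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a very general complex curve of genus $g$ and gonality $k$. We prove that every semistable vector bundle $E$ on $C$ satisfies $h^0(E)h^1(E)\le c\,\rk(E)^2g^2/k^{\delta}$, where $c,\delta>0$ are absolute constants. Powers of the pencil show that $\delta$ cannot exceed $1$. We deduce that, under a very general branched cover of large degree of an arbitrary curve, the direct image of every semistable bundle is close to being semistable.
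\end{abstract}
\maketitle

\section{Introduction}

This paper bounds the number of sections of semistable bundles on a very general curve of given gonality, uniformly in the rank. The bound extends to all ranks, with a loss in the exponent, the non-existence results for line bundles of \cite{Pfl,JR}.

For a smooth complex projective curve $C$ of genus $g\ge2$, put
\[
\beta(C):=\sup\left\{\frac{h^0(E)\,h^1(E)}{\rk(E)^2}\ :\ E\text{ a semistable vector bundle on }C\right\}.
\]
Clifford's theorem \cite{BGN} gives $\beta(C)=O(g^2)$, and this order is attained even by curves that are Brill--Noether general in rank one. Indeed, the hyperk\"ahler Brill--Noether loci on K3 curves found in \cite{Fey22} include rank two bundles of slope $g-1$ with $2+\lfloor g/2\rfloor$ sections, so $\beta(C)\ge g^2/16$ for these curves. To our knowledge, the best published bound valid in all ranks on a very general curve comes from specialising to a K3 curve and applying \cite{FL}. It is therefore also of order $g^2$. For results in rank two on general $k$-gonal curves, see \cite{CFK}.

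\begin{Thm}\label{main}
There are absolute constants $c,\delta>0$ with the following property. If $C$ is a very general curve of genus $g\geq 2$ and gonality $k$, where $2\le k\le (g+3)/2$, then
\[
\frac{g^2}{4k}\ \le\ \beta(C)\ \le\ c\,\frac{g^2}{k^{\delta}}.
\]
\end{Thm}

The lower bound is elementary. The upper bound controls the Brill--Noether function of \cite{FN}, which governs stability conditions on coherent systems, and the invariant $\operatorname{BN}_C$ of \cite{FKLR}. By Riemann--Roch it gives the following.

\begin{Cor}
With $C$ as above, every semistable bundle $E$ of slope $\mu$ satisfies
\[
h^0(E)/\rk(E)\le\max\{0,\mu-g+1\}+\sqrt c\,g/k^{\delta/2}.
\]
In particular, $\operatorname{BN}_C\le\sqrt c\,g/k^{\delta/2}$.
\end{Cor}

Our second theorem concerns direct images. Beauville's conjecture \cite{Bea,CLV} is about the direct image of a \emph{general} bundle, whereas we consider \emph{all} semistable bundles. If the Harder--Narasimhan factors of a bundle $F$ have ranks $r_j$ and slopes $\mu_j$, set $\dev(F):=\frac1{\rk F}\sum_jr_j|\mu_j-\mu(F)|$.

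\begin{Thm}\label{direct}
Let $Z$ be any smooth projective curve, let $d\ge2$, and let $b\ge2d+2$ be even. Let $f\colon C\to Z$ be a very general cover of degree $d$ with $b$ simple branch points and monodromy $S_d$. Then every semistable bundle $E$ on $C$ satisfies
\[
\dev(f_*E)\le 8+\sqrt c\,\frac{b}{d^{1+\delta/2}}.
\]
\end{Thm}

For comparison, $\dev(f_*\cO_C)\ge b/d^2$ for every cover. For a spectral cover, where $f_*\cO_C=\bigoplus_{i<d}L^{-i}$, it has order $b/d$.

\subsection*{Proof ideas}
We first treat covers of a fixed elliptic curve, by induction on the genus.
\begin{enumerate}
\item Degenerate to a central curve with a bounded number of leaves, each attached along a set $P_i$ of many points. If there are $q$ components, the obvious estimate multiplies $\beta$ by about $q^2$. We need to improve this by a constant factor. Twisting by a leaf, as for limit linear series \cite{EH}, does so unless every $P_i$ imposes few conditions on the sections over the central curve.
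\item In the remaining case, these sections belong to a sheaf of smaller degree on the curve obtained by pinching $P_0$ to a point. We move all the $P_i$ onto a test curve, on which the pinching is shown to cost nothing.
\item The test curves are Shimura curves. Their property is proved by combining the spectral gap with the Chern--Weil formula for a Kempf--Ness metric.
\item Base change by isogenies raises the genus while keeping the gonality bounded, which gives Theorem \ref{main}.
\end{enumerate}
We estimate sections by the length of a Harder--Narasimhan polygon, on the model of \cite{Fey20,Fey22}. Comparing the degree of a balanced map with the first eigenvalue goes back to \cite{YY}, and to \cite{AGL} for vector bundles. Bounding dimensions through orthogonal projections is an idea from the theory of dimension expanders \cite{LZ}, and our choice of metric is analogous to the one in \cite{For}.

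\subsection*{Outlook}
The exponent $\delta$ given by the proof is very small, and we do not determine the optimal one. We also do not know whether ``very general'' can be replaced by a single Zariski open condition that serves for all ranks.

\subsection*{Plan}
Section \ref{review} collects standard facts about degenerations. Section \ref{degenerations} proves both theorems, assuming the existence of the test curves. These are constructed in Section \ref{construction}.

\section{Review: semistable sheaves on degenerating curves}\label{review}

For a torsion-free sheaf $E$ on an integral projective curve we use the slope $\nu(E):=\chi(E)/\rk(E)$. We write $\nu^+(E)$ and $\nu^-(E)$ for the largest and smallest slopes of its Harder--Narasimhan (HN) factors.

A semistable bundle of rank $r$ and degree $r\mu\ge0$ on a smooth curve has at most $r(\mu+1)$ sections. With Serre duality, this gives
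\begin{equation}\label{trivial}
\beta(C)\le g^2.
\end{equation}
For $K>0$, let $\psi_K(x):=\frac12\big(x+\sqrt{x^2+4K}\big)$, the positive root of $y(y-x)=K$. This function is increasing and $1$-Lipschitz. If the HN factors of $E$ have ranks $r_j$ and slopes $\nu_j$, put
\[
\Psi_K(E,y):=\sum_jr_j\,\psi_K(\nu_j+y).
\]
Every vector bundle $E$ on a smooth curve $C$ with $\beta(C)\le K$ then satisfies
\begin{equation}\label{polygon}
h^0(E)\le\Psi_K(E,0).
\end{equation}

\begin{Lem}\label{taylor}
Let $\xi\le0$, $w=\sqrt{\xi^2+4K}$ and $\alpha=\psi_K'(\xi)=\psi_K(\xi)/w$, so that $0<\alpha\le\frac12$. Suppose $E$ has rank $r$ and $|\nu_j+y-\xi|\le L\le w/2$ for all $j$. Then
\[
\Psi_K(E,y)\le r\big(\psi_K(\xi)+8\alpha L^2/w\big)+\alpha\big(\chi(E)+ry-r\xi\big).
\]
\end{Lem}
\begin{proof}
For $|x-\xi|\le w/2$ we have $\psi_K''(x)=2K(x^2+4K)^{-3/2}\le16K/w^3=16\alpha(1-\alpha)/w$. Now apply Taylor's formula.
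\end{proof}

\subsection*{Pinched curves}
For a finite subset $P$ of a smooth curve $C$, let $C_P$ be the curve on which $P$ is identified to one point. Its regular functions are those of $C$ that are constant on $P$. If $E$ is a vector bundle on $C$, the preimage in $E$ of any subspace of $E|_P$ is a torsion-free sheaf on $C_P$. Conversely, every torsion-free sheaf $\cG$ on $C_P$ satisfies $E(-P)\subset\cG\subset E$ for $E=\cO_C\cdot\cG$. Pinching disjoint sections in the smooth locus of a flat projective family gives a flat projective family, and commutes with base change.

For a subspace $V\subset H^0(\cG)$ and a finite set $D$ of smooth points, write
\[
u(V,D):=\rk\big(V\to\cG|_D\big).
\]
A filtration of $\cG$ with torsion-free factors $\cG_j$ induces a filtration of $V$ with factors $V_j\subset H^0(\cG_j)$. The evaluation map is then block triangular, so
\begin{equation}\label{block}
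\textstyle\sum_ju(V_j,D)\le u(V,D).
\end{equation}

\subsection*{Limits}
\begin{Lem}\label{limit}
Consider a flat projective family of reduced curves over $\C[[\tau]]$, with geometrically integral generic fibre and with special fibre having components $X_1,\dots,X_l$. Let $\cG$ be a semistable torsion-free sheaf with $\nu(\cG)=x$ on the geometric generic fibre. After a finite base change, $\cG$ has a pure flat limit $\cG_0$. It can be chosen to satisfy either one of the following.
\begin{enumerate}
\item[(a)] For given integers $x_j$ with $\sum x_j\ge x$, every subsheaf supported on $X_j$ has $\nu\le x_j$.
\item[(b)] Every subsheaf supported on one component has $\nu\le x/l$, and every pure quotient supported on one component has $\nu\ge x/l$.
\end{enumerate}
\end{Lem}
\begin{proof}
There are sections through smooth points of every $X_j$, so the family carries line bundles of every multidegree. Embed it in a projective space so that all the $X_j$ have the same degree. Langton's theorem \cite[Theorem 2.B.1]{HL} gives a Gieseker semistable limit, which satisfies (b). For (a), first twist by a line bundle of multidegree $(-x_j)$. The twisted sheaf has $\chi\le0$, hence so does every subsheaf of its semistable limit. Then twist back.
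\end{proof}

We will prove statements about the very general member of an irreducible family of curves. Once the rank and Euler characteristic of the semistable sheaf involved are fixed, the locus where such a statement fails is constructible, by boundedness. If this locus is dense, it contains the generic point of a general one-parameter smoothing of any nodal curve in the closure of the family. \emph{It therefore suffices to prove the statement on the geometric generic fibre of such a smoothing.} The nodal curve may depend on the rank and the Euler characteristic.

\subsection*{Covers}
Let $A$ be a curve of genus one. A cover of $A$ is \emph{primitive} if it is surjective on fundamental groups. For $g,d\ge2$, the space $\cH_{g,d}$ of primitive simply branched covers of $A$ of genus $g$ and degree $d$ is irreducible \cite{GK}; see also \cite{Buj}.

Let $X_0\to Z$ be a finite map from a connected nodal curve to a smooth curve, \'etale on both branches of every node. Its deformation space is the product of local deformation spaces at the nodes and ramification points. These are smooth, and at a node the local deformation is $y^2=z^2+az+b$. Hence a general one-parameter deformation is a smoothing with regular total space and simply branched generic fibre. If $Z=A$ and some component of $X_0$ is primitive, then so is the smoothing.

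\section{Degenerations}\label{degenerations}

\begin{Prop}\label{test}
There are a curve $A$ of genus one, an even integer $s\ge2$, and integers $\kappa\ge1$, $m_0\ge80$ with the following property. For every real $y\ge m_0$, there are an integer $m\in[y/10,y]$ and a smooth curve $Y$ with disjoint $m$-point subsets $P_0,\dots,P_s$ such that:
\begin{enumerate}
\item[(a)] $g(Y)\le sm$, and $Y$ has a finite map to $A$ of degree at most $\kappa\, g(Y)$.
\item[(b)] If $\cG$ is a torsion-free sheaf on $Y_{P_0}$ with $\nu^+(\cG)\le sm/2$, then every subspace $V\subset H^0(\cG)$ satisfies
\[
\dim V\le\frac12\sum_{i=1}^su(V,P_i).
\]
\end{enumerate}
\end{Prop}

The point of (b) is that the pinched set $P_0$ contributes no error term. The proof occupies Section \ref{construction}.

For $g\ge2$, let $\beta(g)$ be the supremum over $d\ge\kappa g$ of the value of $\beta$ on a very general member of $\cH_{g,d}$. We first transfer (b) to very general covers.

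\begin{Prop}\label{transfer}
Take $m$ and $Y$ as in Proposition \ref{test}. Let $g\ge g(Y)+2$, $d\ge\kappa g$ and $K\ge\beta(g-g(Y))$. Let $C$ be a very general member of $\cH_{g,d}$, with very general $m$-point subsets $P_0,\dots,P_s$. Then for every torsion-free sheaf $\cG$ on $C_{P_0}$ and every $V\subset H^0(\cG)$,
\[
\dim V\le\Psi_K\Big(\cG,\,2-\frac{sm}2\Big)+\frac12\sum_{i=1}^su(V,P_i).
\]
\end{Prop}
\begin{proof}
By \eqref{block}, we may assume that $\cG$ is semistable, of rank $r$ and with $\nu(\cG)=x$. Put $g'=g-g(Y)$ and $d'=d-\deg(Y/A)$, so that $d'\ge\kappa g'$. Let $C'$ be very general in $\cH_{g',d'}$. Glue $C'$ to $Y$ at one point lying over a general point of $A$, and mark the sets $P_i\subset Y$. It suffices to treat a general smoothing of this pointed cover. After pinching $P_0$, the special fibre is $C'\cup Y_{P_0}$.

Choose a limit $\cG_0$ by Lemma \ref{limit}(a), with the integer $sm/2$ on $Y_{P_0}$ and $\lceil x\rceil-sm/2$ on $C'$. The limit $V_0\subset H^0(\cG_0)$ of $V$ has the same dimension as $V$, and $u(V_0,P_i)\le u(V,P_i)$.

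Let $\cG'$ be the largest subsheaf of $\cG_0$ supported on $Y_{P_0}$. Proposition \ref{test}(b) gives
\[
\dim\big(V_0\cap H^0(\cG')\big)\le\tfrac12\textstyle\sum_{i\ge1}u(V,P_i).
\]
The quotient $\cG_0/\cG'$ is a vector bundle on $C'$, and its twist by minus the node embeds in $\cG_0$. Thus $\nu^+(\cG_0/\cG')\le x+2-sm/2$. By \eqref{polygon}, it has at most $r\psi_K(x+2-sm/2)$ sections. Adding the two bounds proves the claim.
\end{proof}

Fix the constants
\[
q:=s+2,\qquad\theta:=\frac1{64q^4},\qquad\eta:=\frac{\theta}{80q^2}.
\]

\begin{Prop}\label{recursion}
Suppose that $(m_0/\theta)^2\le K\le g^2$, and that $\beta(g')\le K$ whenever $2\le g'\le g/q$. Then $\beta(g)\le(1-\eta)q^2K$.
\end{Prop}
\begin{proof}
Fix $d\ge\kappa g$, and consider semistable bundles of rank $r$ with $\nu=x$. By Serre duality we may assume $x\le0$. We may also assume $x\ge1-g$, since otherwise there are no sections. Put $\xi=x/q$, and let $w,\alpha$ be as in Lemma \ref{taylor}. Then $m_0/\theta\le w\le3g$. Proposition \ref{test} provides $m$ and $Y$ with
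\begin{equation}\label{size}
\theta w/10\le m\le\theta w.
\end{equation}
In particular $m\ge8$, $qm\le w/2$ and $g/q\ge(q+2)m$.

\medskip
\textbf{Step 1.} We build the degeneration. Write $g-(s+1)(m-1)$ as a sum of $q$ integers differing by at most one. Each lies between $g/q-m-1$ and $g/q$, so each is at least $g(Y)+2$. Take very general primitive covers $C,C_0,\dots,C_s$ of $A$ with these genera. Choose their degrees to have sum $d$, with each degree at least $\kappa$ times the corresponding genus.

Choose very general $m$-point subsets $P_0,\dots,P_s$ of $C$. Attach $C_i$ to $C$ by identifying $P_i$ with $m$ points of $C_i$ having the same images in $A$. The result is a nodal cover of genus $g$ and degree $d$. All its components have $\beta\le K$, and Proposition \ref{transfer} applies to $C$.

Take a general smoothing, and a semistable bundle of the given type on its geometric generic fibre, with $h$ independent sections. The limit $\cG_0$ from Lemma \ref{limit}(b) fits in an exact sequence
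\begin{equation}\label{star}
0\to\bigoplus_{i=0}^sE_i\to\cG_0\to E\to0,
\end{equation}
where $E_i$ is the largest subsheaf supported on $C_i$ and $E$ is a vector bundle on $C$. The restriction of $\cG_0$ to any component, taken modulo torsion and twisted by minus the nodes, embeds in $\cG_0$. Hence the HN slopes of $E$ lie in $[\xi,\xi+(s+1)m]$, and those of $E_i$ lie in $[\xi-m,\xi]$.

\medskip
\textbf{Step 2.} We twist by the leaves. For a sheaf $F$ of rank $r$, put
\[
\ell(F):=r\big(\psi_K(\xi)+8\alpha q^2m^2/w\big)+\alpha\big(\chi(F)-r\xi\big).
\]
This is the bound of Lemma \ref{taylor} for $L=qm$. Set $\Lambda:=\alpha mr$ and $M:=\ell(E)+\sum_i\ell(E_i)$. The Euler characteristics of $E$ and the $E_i$ add up to $qr\xi$, so \eqref{size} gives
\begin{equation}\label{M}
M\le qr\psi_K(\xi)+8q^3\theta\Lambda=qr\psi_K(\xi)+\frac{\Lambda}{8q}.
\end{equation}
Let $V=H^0(E)$, $u_i=u(V,P_i)$ and $D=M-h$. By \eqref{polygon}, Lemma \ref{taylor} and \eqref{star},
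\begin{equation}\label{untwisted}
\dim V\le\ell(E),\qquad h\le\dim V+\textstyle\sum_i\ell(E_i).
\end{equation}

Before base change, $C_i$ is a Cartier divisor on the total space. The line bundle $\cO(-C_i)$ is trivial on the generic fibre and on the other leaves. It restricts to $\cO(-P_i)$ on $C$ and to $\cO(P_i)$ on $C_i$. Twisting \eqref{star} by it, and using $h^0(E_i(P_i))\le\ell(E_i)+\Lambda$, we get
\[
h\le\dim V-u_i+\textstyle\sum_j\ell(E_j)+\Lambda\le M-u_i+\Lambda .
\]
That is,
\begin{equation}\label{few}
u_i\le\Lambda+D\qquad(0\le i\le s).
\end{equation}

\medskip
\textbf{Step 3.} We pinch $P_0$. Let $\cG\subset E$ be the preimage of the image of $V\to E|_{P_0}$. It is a torsion-free sheaf on $C_{P_0}$, with
\[
V\subset H^0(\cG),\qquad\chi(\cG)=\chi(E)-mr+u_0.
\]
Since $E(-P_0)\subset\cG\subset E$, its HN slopes lie in $[\xi-m,\xi+(s+1)m]$. After the shift by $2-sm/2$, they are still within $qm$ of $\xi$. Proposition \ref{transfer} and Lemma \ref{taylor} therefore give
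\[
\dim V\le\ell(E)-\Lambda+\alpha u_0+2\alpha r-\frac s2\Lambda+\frac12\sum_{i=1}^su_i.
\]
Insert this in the second inequality of \eqref{untwisted}. Using \eqref{few}, $\alpha\le\frac12$ and $2\alpha r\le\Lambda/4$, we find
\[
-D\le-\Lambda+\frac{\Lambda+D}2+\frac\Lambda4+\frac s2D.
\]
Hence $D\ge\Lambda/(2s+6)\ge\Lambda/(4q)$. By \eqref{size} we also have $\Lambda\ge\theta r\psi_K(\xi)/10$. So \eqref{M} yields
\[
\frac hr\le q\psi_K(\xi)-\frac{\Lambda}{8qr}\le(1-\eta)\,q\psi_K(\xi)=(1-\eta)\,\psi_{q^2K}(x).
\]
As $x\le0$, it follows that $\frac hr\big(\frac hr-x\big)\le(1-\eta)q^2K$.
\end{proof}

\begin{Cor}\label{elliptic}
Define $\delta\in(0,\frac12)$ by $q^{-2\delta}=1-\eta$, and put $c_0=(m_0/\theta)^2$. Then $\beta(g)\le c_0\,g^{2-2\delta}$ for all $g\ge2$.
\end{Cor}
\begin{proof}
For $g<2q$, use \eqref{trivial}. For $g\ge2q$, argue by induction, with $K=c_0(g/q)^{2-2\delta}$. If $K>g^2$, use \eqref{trivial} again. Otherwise Proposition \ref{recursion} gives $\beta(g)\le q^{2-2\delta}K=c_0g^{2-2\delta}$.
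\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $j=\lfloor g/2k\rfloor$, the $j$-th power of the pencil has $h^0\ge j+1\ge g/2k$ and $h^1\ge g-jk\ge g/2$. This is the lower bound.

For the upper bound, \eqref{trivial} allows us to assume that $k$ exceeds any absolute constant. Then $k\le g$, and $g_1:=\lfloor\sqrt k\rfloor$ satisfies $g_1\ge2$ and $2\kappa g_1+2\le k$. Write
\[
g-1=n(g_1-1)+e,\qquad n\ge1,\quad2\le e\le g_1.
\]
Let $C_1$ be very general in $\cH_{g_1,\kappa g_1}$, and let $C_n$ be its pull-back under an isogeny of degree $n$ onto $A$. By primitivity, $C_n$ is connected. It has genus $g-e$ and a map of degree $2\kappa g_1$ to $\PP^1$. Direct image under the \'etale map $C_n\to C_1$ preserves semistability and cohomology, and multiplies ranks by $n$. So Corollary \ref{elliptic} gives
\[
\beta(C_n)\le n^2\beta(C_1)\le K:=8c_0\,g^2k^{-\delta}.
\]

Attach to $C_n$ a hyperelliptic curve of genus $e$, at one point lying over a general point of $\PP^1$. The resulting stable curve has a finite map of degree at most $k$ to $\PP^1$, which can be smoothed. It therefore lies in the closure of the irreducible locus of $k$-gonal curves of genus $g$.

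Take a general smoothing within that locus, and a semistable bundle $E$ of rank $r$ with $\nu(E)=x\in[1-g,0]$ on its geometric generic fibre. Apply Lemma \ref{limit}(a) with the integer $\lceil x\rceil$ on $C_n$ and $0$ on the tail. The largest subsheaf of the limit supported on the tail has at most $re$ sections, by \eqref{trivial} and \eqref{polygon}. The quotient on $C_n$ has $\nu^+\le x+2$. Hence $h^0(E)/r\le\psi_K(x)+e+2$, and
\[
\frac{h^0(E)h^1(E)}{r^2}\le K+(e+2)\big(\sqrt{x^2+4K}+e+2\big)=K+O\big(g\sqrt k\big),
\]
with an absolute implied constant. Since $g\sqrt k\le g^2/\sqrt k$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
The covers in question form an irreducible family, by \cite{GHS} if $g(Z)>0$ and by Clebsch's theorem if $g(Z)=0$. Let $T\to\PP^1$ be a very general cover of degree $d$ with $b$ simple branch points, so that $2\le g(T)\le b/2$. Attach copies $Z_1,\dots,Z_d$ of a pointed curve $(Z,z)$ at the points of an unramified fibre of $T$. This gives an admissible cover of $Z\cup\PP^1$, which is a limit of our covers \cite{HM}. Its map to $Z$ contracts $T$.

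Let $E$ be semistable of rank $r$ on the geometric generic fibre of a general smoothing. Put $y=\lceil\nu(E)/d\rceil=\lceil\nu(f_*E)\rceil$. Apply Lemma \ref{limit}(a) with the integer $y$ on each $Z_i$ and $0$ on $T$. The largest subsheaves $E_i$ of the limit supported on the $Z_i$ have $\nu^+\le y$. The quotient $E_T$ on $T$ has $\nu^+\le d$.

By \cite{Fal}, every semistable bundle on $Z$ has vanishing cohomology after tensoring with a suitable non-zero bundle. Apply this to each HN factor of each $E_i$. The resulting bundles have $\mu\ge-y$, so their direct sums contain full-rank subsheaves with $\mu=-y$. By semicontinuity, a general bundle $G$ with $\mu(G)=-y$ and sufficiently divisible rank has $H^0(E_i\otimes G)=0$ for all $i$.

Let $r_j,\nu_j$ be the ranks and slopes of the HN factors of $f_*E$. Riemann--Roch for the part with slopes greater than $y$, followed by semicontinuity, gives
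\[
\sum_{\nu_j>y}r_j(\nu_j-y)\le\frac{h^0(E\otimes f^*G)}{\rk G}\le h^0(E_T)\le r\big(\sqrt{\beta(T)}+d\big).
\]
Thus $\dev(f_*E)\le4+2\sqrt{\beta(T)}/d$. If $d\le(g(T)+3)/2$, apply Theorem \ref{main} to $T$. Otherwise $\sqrt{\beta(T)}\le g(T)\le2d$.
\end{proof}

\section{Construction of the test curves}\label{construction}

It remains to prove Proposition \ref{test}. Norms of linear maps are Hilbert--Schmidt norms, and $\avg$ denotes the mean over a circle.

\subsection*{The curves}
Take a maximal order in the rational quaternion algebra of discriminant $15$. Let $S(n)$ be the quotient of the upper half plane by the units of norm one that are congruent to $1$ modulo $n$. We use the following facts; for the first two, see \cite{Voi}.
\begin{itemize}
\item The curves $S(n)$ are compact, and $A:=S(1)$ has genus one.
\item If $4\mid n$, the group acts freely. If moreover $p\nmid15n$ is prime, then $S(np)\to S(n)$ is an \'etale Galois cover with group $\mathrm{SL}_2(\mathbb F_p)$.
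\item If $4\mid n$, the first non-zero eigenvalue of the hyperbolic Laplacian on $S(n)$ is at least $3/16$. This is Selberg's theorem \cite{Sel} combined with the Jacquet--Langlands correspondence \cite{JL}.
\end{itemize}

Fix a coordinate disc $\{|z|\le2\}$ in $S(4)$. The trace inequality on a disc and the eigenvalue bound give a constant $c_1$ with the following property. For all $n$ divisible by $4$, all $R\in[1,2]$, and all real Lipschitz functions $v$ on $S(n)$ with mean value $\bar v$,
\begin{equation}\label{poincare}
\sum_{\Sigma}\avg_\Sigma(v-\bar v)^2\le c_1\int_{S(n)}|dv|^2,
\end{equation}
where $\Sigma$ runs over the circles in $S(n)$ lying above $\{|z|=R\}$.

Fix $B=S(n_0)$, with $4\mid n_0$, whose degree $a$ over $S(4)$ satisfies
\begin{equation}\label{a}
a\ge4\pi(20c_1+18).
\end{equation}
The coordinate disc lifts to $a$ disjoint discs in $B$, with centres $z_1,\dots,z_a$. Let $g_B\ge2$ be the genus of $B$, and put
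\[
t:=a+10g_B,\qquad s:=2t,\qquad\kappa:=\deg(B/A).
\]
Choose further distinct points $z_{a+1},\dots,z_t$ and $z_0$ of $B$.

For a large prime $p$, let $\varphi\colon Y=S(n_0p)\to B$ be the cover with group $G=\mathrm{SL}_2(\mathbb F_p)$, of order $N=2m=p(p^2-1)$. By Bertrand's postulate, consecutive values of $m$ have ratio at most $10$. Since $g(Y)=2m(g_B-1)+1$, part (a) of Proposition \ref{test} holds.

\begin{Lem}\label{colour}
For large $p$, the group $G$ can be divided into two halves of size $m$ such that, for every $\gamma\neq1$, at least $N/3$ elements $y$ lie in a different half from $\gamma y$.
\end{Lem}
\begin{proof}
Colour the elements independently at random with two colours. For $\gamma\ne1$, the number of $y$ coloured differently from $\gamma y$ has mean $N/2$. It changes by at most $2$ when one colour is changed. By the bounded differences inequality, it is less than $0.4N$ with probability at most $e^{-N/200}$. So for large $N$ there is a colouring in which all these numbers are at least $0.4N$ and both classes have size within $N/100$ of $m$. Recolour at most $N/100$ elements to make the sizes equal.
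\end{proof}

For $1\le i\le t$, identify the $G$-set $\varphi^{-1}(z_i)$ with $G$, and let $P_{2i-1},P_{2i}$ be its two halves. Let $P_0$ consist of any $m$ points of $\varphi^{-1}(z_0)$.

\subsection*{Subbundles of direct images}
Let $E$ be a bundle of rank $r$ on $Y$, and let $F\subset\varphi_*E$ be a subsheaf of rank $f$. Its \emph{density} is $\rho:=f/(rN)$. We call $F$ \emph{spread} if
\[
\rk(F\cap\varphi_*E')\le\rho N\rk E'\qquad\text{for every subbundle }E'\subset E.
\]
For $1\le i\le t$, set
\[
b_i(F):=\rk\big(F|_{z_i}\to E|_{P_{2i-1}}\big)+\rk\big(F|_{z_i}\to E|_{P_{2i}}\big).
\]
If $F$ is a subbundle, then $b_i(F)-f$ is the codimension in $F|_{z_i}$ of the sum of its intersections with $E|_{P_{2i-1}}$ and $E|_{P_{2i}}$.

\begin{Prop}\label{degree}
Every spread subbundle $F\subset\varphi_*E$ satisfies
\[
\deg F\le\rho\deg E-f(1-\rho)+\frac12\sum_{i=1}^a\big(b_i(F)-f\big).
\]
\end{Prop}

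The proof uses two lemmas.

\begin{Lem}\label{disc}
Let $F$ be a holomorphic subbundle of a trivial flat Hermitian bundle on a closed disc, smooth up to the boundary. Let $\Pi(z)$ be the orthogonal projection onto $F|_z$. Then the mean of $|\Pi(z)-\Pi(0)|^2$ over the boundary is at most $\frac1{2\pi}\int|d\Pi|^2$.
\end{Lem}
\begin{proof}
By continuity and rescaling, we may assume that $F$ is holomorphic near the closed unit disc. Let $\sigma$ generate $\bigwedge^fF$. Write $\sigma=\sum_j\sigma_j$, where $\sigma_j$ takes values in $\bigwedge^{f-j}F|_0\otimes\bigwedge^j(F|_0)^\perp$. Then $\sigma_j$ is divisible by $z^j$, and
\[
\tfrac12|\Pi(z)-\Pi(0)|^2=\tr\big((1-\Pi(0))\Pi(z)\big)=\textstyle\sum_jj|\sigma_j|^2/|\sigma|^2.
\]
The function $\log|\sum_jz^{-j}\sigma_j|$ is subharmonic, so its radial derivative on the unit circle has non-negative mean. This derivative equals $\partial_r\log|\sigma|-\sum_jj|\sigma_j|^2/|\sigma|^2$. Finally,
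\[
\avg\partial_r\log|\sigma|=\frac1{2\pi}\int\Delta\log|\sigma|=\frac1{4\pi}\int|d\Pi|^2.\qedhere
\]
\end{proof}

A Hermitian metric on $E$ induces one on $\varphi_*E$, for which $(\varphi_*E)|_z=\bigoplus_{\varphi(y)=z}E|_y$ is an orthogonal sum. We write $\Pi_{y,y'}$ for the blocks of an endomorphism $\Pi$ in this decomposition.

\begin{Lem}\label{metric}
Let $F\subset\varphi_*E$ be a spread subbundle. For general $R\in[1,2]$, let $\Gamma_i$ be the circle of radius $R$ about $z_i$, and put $\Gamma=\Gamma_1\cup\dots\cup\Gamma_a$. For every rational $\varepsilon>0$, there is a continuous Hermitian metric on $E$, flat and smooth up to the boundary on each component of $Y\setminus\varphi^{-1}(\Gamma)$, for which the orthogonal projection $\Pi$ onto $F$ satisfies
\begin{enumerate}
\item[(a)] $|\Pi_{y,y}-\rho\cdot\mathrm{id}|=O(\varepsilon)$ for $y\in\varphi^{-1}(\Gamma)$, and
\item[(b)] $\int_B|\nabla\Pi|^2\le4\pi(\rho\deg E-\deg F)+O(\varepsilon)$.
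\end{enumerate}
The implied constants do not depend on $\varepsilon$.
\end{Lem}
\begin{proof}
Call a subspace of $W_z:=\bigoplus_{\varphi(y)=z}E|_y$ \emph{graded} if it is a sum of subspaces of the $E|_y$. We claim that for all but finitely many $z$,
\begin{equation}\label{graded}
\dim(F|_z\cap W')\le\rho\dim W'\qquad\text{for all graded }W'\subset W_z.
\end{equation}
This is a Zariski open condition, so we check it at the geometric generic point. The function $\dim(F|_z\cap W')-\rho\dim W'$ is supermodular, so there is a largest graded subspace maximising it. That subspace is Galois invariant, and hence comes from a subbundle of $E$. Since $F$ is spread, the maximum is zero.

Put $n=rN$. Choose line subbundles $L_0,\dots,L_n$ of $\varphi_*E$, any $n$ of which span the generic fibre. For general $R$, this spanning condition and \eqref{graded} hold at all $z\in\Gamma$. With $\lambda=\rho+\varepsilon(n+1)/n$, every proper non-zero graded $W'\subset W_z$ then satisfies
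\[
\dim(F|_z\cap W')+\varepsilon\textstyle\sum_j\dim(L_j|_z\cap W')<\lambda\dim W'.
\]
By the Hilbert--Mumford criterion, $(F|_z,L_0|_z,\dots,L_n|_z)$ is a stable point of a product of Grassmannians. Here the weights are $(1,\varepsilon,\dots,\varepsilon)$, and the group is $\mathrm{SL}(W_z)\cap\prod_y\mathrm{GL}(E|_y)$.

The Kempf--Ness theorem \cite{KN} now gives metrics on the $E|_y$, unique up to a common scalar, for which the moment map vanishes. Writing $\Pi_j$ for the projection onto $L_j$, this means
\begin{equation}\label{moment}
\big(\Pi+\varepsilon\textstyle\sum_j\Pi_j\big)_{y,y}=\lambda\cdot\mathrm{id}\qquad\text{for all }y\in\varphi^{-1}(z).
\end{equation}
This proves (a). Fix the scalar by prescribing a smooth metric on $\det\varphi_*E$. By stability, the Kempf--Ness function has a non-degenerate minimum, so the metrics depend smoothly on $z\in\Gamma$.

By \cite[Theorem 1]{Don}, a smooth metric on a holomorphic bundle over the boundary of a compact bordered Riemann surface extends smoothly to a flat metric. Apply this to $E$ on each side of $\varphi^{-1}(\Gamma)$. Along $\Gamma$, let $J$ be the outer Chern connection of $\varphi_*E$ minus the inner one. For any subbundle $F'\subset\varphi_*E$ with projection $\Pi'$, the Chern--Weil formula and Stokes' theorem give
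\[
\deg F'=\frac{\sqrt{-1}}{2\pi}\int_\Gamma\tr(\Pi'J)-\frac1{4\pi}\int_B|\nabla\Pi'|^2.
\]
Apply this to $F$, to each $L_j$, and to $\varphi_*E$, which has degree $\deg E$. As $J$ is block diagonal, \eqref{moment} yields
\[
\deg F+\varepsilon\sum_j\deg L_j\le\lambda\deg E-\frac1{4\pi}\int_B|\nabla\Pi|^2.
\]
This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{degree}]
Use the metric of Lemma \ref{metric}. Let $I=\int_B|\nabla\Pi|^2$, and let $I_i$ be the part of this integral inside $\Gamma_i$.

For $1\ne\gamma\in G$, define a Lipschitz function on $Y$ by $v_\gamma(y)=|\Pi_{y,\gamma y}|$, and let $\bar v_\gamma$ be its mean value. Kato's inequality gives $\sum_\gamma\int_Y|dv_\gamma|^2\le I$. For $z\in B$, consider the Euclidean vectors $v(z)=(v_\gamma(y))$ and $\bar v=(\bar v_\gamma)$, both indexed by the pairs $(y,\gamma)$ with $\varphi(y)=z$ and $\gamma\ne1$. Put $e_i=\avg_{\Gamma_i}|v(z)-\bar v|^2$. By \eqref{poincare},
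\begin{equation}\label{ei}
\textstyle\sum_{i=1}^ae_i\le c_1I.
\end{equation}
Since $|\Pi|^2=f$, Lemma \ref{metric}(a) gives $|v(z)|^2=f(1-\rho)+O(\varepsilon)$ on $\Gamma$. Hence
\begin{equation}\label{mass}
f(1-\rho)\le2|\bar v|^2+2e_i+O(\varepsilon).
\end{equation}

Inside $\Gamma_i$, trivialise $E$ on each sheet by a unitary holomorphic frame. Divide the sheets into two halves according to $P_{2i-1}$ and $P_{2i}$. Let the superscript $\times$ select the blocks or entries that join different halves. Lemma \ref{colour} gives $|\bar v|^2\le3|\bar v^\times|^2$. As $|v(z)^\times|=|\Pi(z)^\times|$, we also have
\[
|\bar v^\times|\le|v(z)-\bar v|+|\Pi(z)-\Pi(z_i)|+|\Pi(z_i)^\times|.
\]
The projection $\Pi(z_i)$ is the sum of a projection preserving the two halves and a projection of rank $b_i(F)-f$. So $|\Pi(z_i)^\times|^2\le b_i(F)-f$. Squaring, averaging over $\Gamma_i$ and using Lemma \ref{disc}, we obtain
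\[
|\bar v|^2\le9\big(e_i+I_i+b_i(F)-f\big).
\]
Substitute this in \eqref{mass}, sum over $i$, and use \eqref{ei}:
\[
af(1-\rho)\le(20c_1+18)I+18\sum_{i=1}^a\big(b_i(F)-f\big)+O(\varepsilon).
\]
By \eqref{a}, it follows that $f(1-\rho)\le\frac I{4\pi}+\frac12\sum_{i\le a}(b_i(F)-f)+O(\varepsilon)$. Apply Lemma \ref{metric}(b) and let $\varepsilon\to0$.
\end{proof}

\subsection*{The pinched curve}
As $P_0$ lies in one fibre, $\varphi$ descends to a map $Y_{P_0}\to B$, which we also denote by $\varphi$. The term $f(1-\rho)$ in Proposition \ref{degree} is exactly what pays for the pinching.

\begin{Lem}\label{all}
Let $\cG$ be a torsion-free sheaf on $Y_{P_0}$ with $\nu^+(\cG)\le sm/2=tN/2$. For every subsheaf $F\subset\varphi_*\cG$ of rank $f$, and for $\epsilon\in\{0,1\}$,
\[
\chi(F)\le\frac{tf}2+R_\epsilon(F),\qquad\text{where}\quad R_\epsilon(F):=\frac12\sum_{i=1}^a\big(b_i(F)-f\big)+\epsilon\sum_{i=a+1}^t\big(b_i(F)-f\big).
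\]
\end{Lem}
\begin{proof}
First suppose that $F$ is spread in $\varphi_*E$, where $E=\cO_Y\cdot\cG$ has rank $r$. We show, with no assumption on $\nu^+(\cG)$, that
\begin{equation}\label{spread}
\chi(F)\le\rho\,\chi(\cG)+R_\epsilon(F).
\end{equation}
Let $\widehat F$ be the saturation of $F$ in $\varphi_*E$, and let $l_i$ be the length of $\widehat F/F$ at $z_i$. For $i\ge1$, the image of $F|_{z_i}$ in $\widehat F|_{z_i}$ has codimension at most $l_i$. Hence
\[
b_i(\widehat F)\le b_i(F)+2l_i\qquad\text{and}\qquad l_i\ge f-b_i(F).
\]
Next, $\varphi_*E/\varphi_*\cG$ is a quotient of the fibre $(\varphi_*E)|_{z_0}$, of dimension $e=\chi(E)-\chi(\cG)$. The image of $\widehat F$ in it has dimension at least $e-(1-\rho)rN$, while $F$ maps to zero. Since also $l_0\ge0$, we get
\[
l_0\ge\rho\big(e-(1-\rho)rN\big)=\rho e-f(1-\rho).
\]
Finally, $\chi(F)\le\chi(\widehat F)-\sum_{i=0}^tl_i$ and $\chi(\widehat F)-\rho\chi(E)=\deg\widehat F-\rho\deg E$. So Proposition \ref{degree}, applied to $\widehat F$, gives \eqref{spread}.

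In general, let $\cG_1\subset\cG$ be the largest saturated subsheaf in which $F\cap\varphi_*\cG_1$ has maximal density. Repeat this in $\cG/\cG_1$ with the image of $F$, and so on. We obtain a filtration $0=\cG_0\subset\dots\subset\cG_l=\cG$ with torsion-free factors. The induced factors $F_j\subset\varphi_*(\cG_j/\cG_{j-1})$ of $F$ are spread, with densities $\rho_1>\dots>\rho_l\ge\rho_{l+1}:=0$.

As in \eqref{block}, we have $\sum_jb_i(F_j)\le b_i(F)$, so $\sum_jR_\epsilon(F_j)\le R_\epsilon(F)$. Moreover,
\[
\sum_j\rho_j\,\chi(\cG_j/\cG_{j-1})=\sum_j(\rho_j-\rho_{j+1})\chi(\cG_j)\le\frac{tN}2\sum_j(\rho_j-\rho_{j+1})\rk\cG_j=\frac{tf}2.
\]
Adding the inequalities \eqref{spread} for the $F_j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
Only (b) remains. Let $F\subset\varphi_*\cG$ be the subsheaf generated by $V$, so that $b_i:=b_i(F)=u(V,P_{2i-1})+u(V,P_{2i})$. Let $F_+\subset F$ be the step of the HN filtration whose factors have $\mu>2g_B-2$. Write $f$ and $f_+$ for the ranks of $F$ and $F_+$.

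We have $h^1(F_+)=0$. The bundle $F/F_+$ is globally generated, so its HN factors have $0\le\mu\le2g_B-2$. Thus $h^0(F/F_+)\le2g_B(f-f_+)$ and $\chi(F/F_+)\ge-g_B(f-f_+)$. It follows that
\[
\dim V\le\chi(F_+)+2g_B(f-f_+),\qquad\dim V\le\chi(F)+3g_B(f-f_+).
\]
Apply Lemma \ref{all} to $F_+$ with $\epsilon=0$, and to $F$ with $\epsilon=1$. Since $t-a=10g_B$ and $b_i(F_+)\le b_i$, we get
\[
\chi(F_+)\le5g_Bf_++\frac12\sum_{i\le a}b_i,\qquad\chi(F)\le-5g_Bf+\frac12\sum_{i\le a}b_i+\sum_{i>a}b_i.
\]
On adding these four inequalities, the terms involving $g_B$ cancel, leaving
\[
2\dim V\le\sum_{i=1}^tb_i=\sum_{i=1}^su(V,P_i).\qedhere
\]
\end{proof}

\end{document}
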